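\documentclass[reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\newcommand{\Z}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\uK}{\underline K}
\newcommand{\Ka}{\overline K_1^{\mathrm{alg}}}
\newcommand{\Kt}{\widetilde K_1^{\mathrm{alg}}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tor}{tor}

\begin{document}
\title{Inductive limits of direct sums of simple classifiable C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Cui, Jiang and Li classified the inductive limits of finite direct sums of simple unital nuclear TAI algebras with the UCT by an invariant $\Inv$. We remove the TAI hypothesis. The summands may be arbitrary unital simple separable C*-algebras of finite nuclear dimension with the UCT, and finite and purely infinite summands may occur together. Our invariant keeps the whole Hausdorffized algebraic $K_1$-group of every corner and records which corners are $\Z$-stable. A refinement is necessary, since there are continuum many non-isomorphic unital $\Z$-stable limits with the same $\Inv$. We also determine exactly what $\Inv$ misses: the $\Z$-stable limits with a given identification of $\Inv$ are parametrized by a $\varprojlim^1$ group. This group vanishes for TAI summands, which recovers the classification of Cui, Jiang and Li.

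\section{Introduction}

Fang [Fa] classified the inductive limits of finite direct sums of simple nuclear TAF algebras with the UCT by ordered total $K$-theory. Jiang [Jiang] allowed TAI summands with torsion $K_1$. His invariant $\Inv^0$ also contains the traces of all corners. Cui, Jiang and Li [CJL] treated all limits with TAI summands, the ATAI algebras. Their invariant $\Inv$ contains in addition a quotient $U/\widetilde{SU}$ of the Hausdorffized algebraic $K_1$-group of each corner. Their proof is a reduction to the classification of $\mathcal{AHD}$ algebras with the ideal property by Gong, Jiang and Li [GJL1]. Limits of sums of Kirchberg algebras with the UCT were classified by Dadarlat and Pasnicu [DP].

The classification of simple algebras now extends far beyond TAI algebras. It covers all unital simple separable C*-algebras of finite nuclear dimension with the UCT ([GLN1], [EGLN], [TWW], and the Kirchberg--Phillips theorem). The homomorphisms between them are classified as well ([CGSTW], [GLN2]). Let $\AS$ be the class of inductive limits of finite direct sums of these algebras. It contains all the classes of limits of sums just mentioned. Its members need not be $\mathcal{AHD}$, so the reduction in [CJL] is not available. We prove three results.

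\begin{enumerate}
\item The algebras in $\AS$ are classified by an invariant $\Inv^+$, which contains the total invariant of [CGSTW] for each corner, together with the set of $\Z$-stable corners. Every isomorphism of these data lifts (Theorem \ref{main}).
\item An isomorphism of $\Inv$, or of $\Inv^0$, that respects the $\Z$-stable corners lifts if and only if a class in an explicit $\varprojlim^1$ group vanishes. For $\Z$-stable algebras, this class is a complete invariant of the pair consisting of the algebra and the isomorphism, and every class occurs (Theorem \ref{limone}). The classification theorem of [CJL] is a special case (Corollary \ref{cor}).
\item The invariant $\Inv$ is not complete on $\AS$, and $\Inv^0$ is not complete even for ATAI algebras (Theorem \ref{examples}).
\end{enumerate}

The theorem of [CGSTW] concerns a simple codomain and exact equality of invariants. An intertwining needs maps into the finite stages of a non-simple limit, and estimates that are uniform over the summands. We obtain both from the exact theorem, by applying it to auxiliary simple algebras with prescribed invariants (Lemmas \ref{models}--\ref{uniform}). Passing to summands with finitely generated $K$-theory is familiar from the purely infinite case; compare [DP]. Lemma \ref{riesz}(a) is the argument of Effros, Handelman and Shen [EHS] over $\R$. The idea of twisting the determinants of connecting maps, which we use for the examples, comes from [GJL2]; see also [Ca].

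As in [CJL], all summands are unital. We do not treat stably projectionless summands, and we do not prove a uniqueness theorem for arbitrary homomorphisms between the limits.

\section{Preliminaries and Definitions}

\begin{para}\label{blocks}
A \emph{block} is a full matrix algebra, or a unital simple separable nuclear $\Z$-stable C*-algebra with the UCT. By [Wi] and [CETWW], the blocks are exactly the unital simple separable C*-algebras of finite nuclear dimension with the UCT. A $\Z$-stable block is either purely infinite and traceless, or has a trace, stable rank one and strict comparison [Ro2]. Hence nonzero projections over a block with the same $K_0$-class are equivalent. Nonzero corners of blocks are blocks, and unital inductive limits of $\Z$-stable blocks are $\Z$-stable blocks.

$\Z$-stability passes to ideals, extensions, inductive limits and Morita equivalent algebras [TW1]. So a corner $pAp$ is $\Z$-stable if and only if the ideal generated by $p$ is.

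The class $\AS$ consists of the inductive limits of sequences of finite direct sums of blocks. Replacing each term by its image, we always write $A\in\AS$ as the closure of an increasing union of subalgebras $A_n=\bigoplus_iA_n^i$. The unit of the block $A_n^i$ is denoted by $e_n^i$. An ideal $J$ of $A$ is the limit of the direct summands $J\cap A_n$. Therefore $A$ has the ideal property, and the map $\uK(pAp)\to\uK(A)$ on total $K$-theory is injective for every projection $p$.
\end{para}

\begin{para}\label{proj}
Let $V(A)$ be the Murray--von Neumann semigroup, with its algebraic preorder, and let $\tilde A$ be $A$ with a new unit adjoined. Put
\[
\Sigma A=\{[p]:p\in A\}\subset V(A),\qquad \Sigma_{\Z}A=\{[p]\in\Sigma A: pAp\text{ is $\Z$-stable}\}.
\]
We identify $V(pAp)$ with the order ideal of $V(A)$ generated by $[p]$. If $A\in\AS$, then \emph{two order units of $V(pAp)$ with the same class in $K_0(pAp)$ are equal}. To see this, pass to a finite stage and apply \ref{blocks} in each block.
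\end{para}

\begin{para}\label{total}
We recall the total invariant from [CGSTW, Sections 2 and 3]. Let $D$ be unital. Let $\Aff T(D)$ be the space of real continuous affine functions on the tracial states; it is $0$ if there are none. We write $f\gg0$ if $f(\tau)>0$ for all $\tau\in T(D)$. Let $\rho:K_0(D)\to\Aff T(D)$ be the pairing, and give
\[
R(D)=\Aff T(D)/\overline{\rho K_0(D)}
\]
the quotient norm. The group $\Ka(D)=U_\infty(D)/\overline{DU_\infty(D)}$ fits into Thomsen's exact sequence [Th1]
\[
0\to R(D)\to\Ka(D)\xrightarrow{\ \pi\ }K_1(D)\to0.
\]
We write $\Th$ for the map $\Aff T(D)\to R(D)\subset\Ka(D)$. There are natural maps $\zeta^k:K_0(D;\mathbb Z/k)\to\Ka(D)$ with
\begin{equation}\label{zeta}
\pi\zeta^k=\partial^k,\qquad \zeta^k\mu^k=\Th\circ\tfrac1k\rho,\qquad \zeta^{kl}\kappa=\zeta^k .
\end{equation}
Here $\mu^k:K_0\to K_0(\,\cdot\,;\mathbb Z/k)$, $\partial^k:K_0(\,\cdot\,;\mathbb Z/k)\to K_1$ and $\kappa:K_0(\,\cdot\,;\mathbb Z/k)\to K_0(\,\cdot\,;\mathbb Z/kl)$ are the Bockstein operations.

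Put $I^0(D)=(\uK(D),[1],\Aff T(D),\rho)$. A morphism $I^0(D)\to I^0(D')$ is a pair $(\alpha,\gamma)$, where $\alpha\in\Hom_\Lambda(\uK(D),\uK(D'))$, $\alpha[1]=[1]$, and $\gamma$ is a positive linear map with $\gamma\rho=\rho\alpha$. The \emph{total invariant} $I(D)$ consists of $I^0(D)$ and $\Ka(D)$. Its morphisms are the triples $(\alpha,\gamma,\beta)$ in which the homomorphism $\beta:\Ka(D)\to\Ka(D')$ is compatible with $\Th$, $\pi$ and all $\zeta^k$. We call $\beta$ a \emph{completion} of $(\alpha,\gamma)$. Finally, $KT_u(D)$ is $I^0(D)$ with $\uK$ replaced by $K_0\oplus K_1$.
\end{para}

The next lemma is essentially contained in [CGSTW] and [GLN2].

\begin{lemma}\label{complete}
Every morphism $(\alpha,\gamma):I^0(D)\to I^0(D')$ has a completion $\beta$. The completions are exactly the maps $\beta+c\pi$ with $c\in\Hom(K_1(D)/\tor,R(D'))$.
\end{lemma}

\begin{proof}
Every element of $\pi^{-1}(\tor K_1(D))$ has the form $\Th f+\zeta^ky$. A completion must satisfy
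\begin{equation}\label{torsion}
\beta(\Th f+\zeta^ky)=\Th\gamma f+\zeta^k\alpha y .
\end{equation}
This formula is well defined. Indeed, by \eqref{zeta} two expressions can be brought to a common $k$. If $\Th f+\zeta^ky=0$, then $y=\mu^kz$ for some $z$, and $f+\rho(z)/k\in\overline{\rho K_0(D)}$. Applying $\gamma$ shows that the right side vanishes.

Since $R(D')$ is divisible, $\Ka(D')\cong R(D')\oplus K_1(D')$, and the first component of \eqref{torsion} extends to $\Ka(D)$. Take $\alpha\pi$ as the second component. The last assertion is now clear.
\end{proof}

We use the following results about simple algebras.

\begin{theorem}\label{known}
\textup{(a) ([CGSTW, Theorem B])} Let $C,D$ be blocks such that $D$ is $\Z$-stable or $C$ is a matrix algebra. Every morphism $I(C)\to I(D)$ is induced by a unital homomorphism, which is unique up to approximate unitary equivalence.

\textup{(b) ([CGSTW, Theorem A and Corollary C])} For $\Z$-stable blocks $C,D$, every morphism $KT_u(C)\to KT_u(D)$ is induced by a unital homomorphism. If $KT_u(C)\cong KT_u(D)$, then $C\cong D$.

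\textup{(c) ([El], [GLN1], [Ro1])} Let $G_0,G_1$ be countable abelian groups, let $u\in G_0$, and let $T$ be a metrizable Choquet simplex, possibly empty. Let $\rho:G_0\to\Aff T$ be a homomorphism with $\rho(u)=1$. Then these data are $KT_u$ of a $\Z$-stable block.
\end{theorem}

The purely infinite cases of (a) and (b) are due to Kirchberg and Phillips. Part (a) is elementary when both blocks are matrix algebras.

\begin{para}\label{corners}
A non-unital homomorphism $\phi$ between unital algebras also induces maps on all components of $I$. They are given by $\hat a\mapsto\widehat{\phi(a)}$ on $\Aff T$ and by $[u]\mapsto[\phi(u)+1-\phi(1)]$ on $\Ka$. They commute with $\rho$, $\Th$, $\pi$ and $\zeta^k$.

For $x=[p]\in\Sigma A$ put $I_A(x)=I(pAp)$. If $x\le y$ in $\Sigma A$, conjugation by a partial isometry gives a map $\iota_{x,y}:I_A(x)\to I_A(y)$. It does not depend on the partial isometry, since two choices are unitarily conjugate in $2\times2$ matrices. In particular, $I_A(x)$ depends only on $x$. We use two standard facts.

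(i) If $x\le y\le kx$ for some $k$, then $\iota_{x,y}$ is bijective on every component, and it is a homeomorphism on $\Aff T$ and on $R$. This is Morita invariance.

(ii) $V$ and $\uK$ commute with inductive limits, and $\Aff T$ of a unital inductive limit is the completed inductive limit of order unit spaces. So for $p\in A_n$, the group $\Ka(pAp)$ is generated by $R(pAp)$ and the images of the groups $\Ka(pA_mp)$.
\end{para}

\begin{definition}\label{invplus}
For $A\in\AS$, the invariant $\Inv^+(A)$ consists of $(V(\tilde A),[1],V(A))$ and the system $\{I_A(x),\iota_{x,y}\}$ indexed by $\Sigma A$. A morphism $\Phi:\Inv^+(A)\to\Inv^+(B)$ consists of the following.
\begin{itemize}
\item An additive map $\nu:V(\tilde A)\to V(\tilde B)$ with $\nu[1]=[1]$ and $\nu V(A)\subset V(B)$. It follows that $\nu\Sigma A\subset\Sigma B$.
\item Morphisms $\Phi_x=(\alpha_x,\gamma_x,\beta_x):I_A(x)\to I_B(\nu x)$ that commute with the maps $\iota$. For $x=[p]$ and $y\in V(pAp)$, the map $\alpha_x$ must send the $K_0$-class of $y$ to that of $\nu y$.
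\end{itemize}
The invariant $\Inv^0$ is defined in the same way with $I^0$ in place of $I$. An isomorphism is \emph{admissible} if $\nu\Sigma_\Z A=\Sigma_\Z B$. The morphism induced by a homomorphism $f$ is denoted by $f_*$, and $\Phi|_n$ denotes $\Phi$ composed with the morphism induced by $A_n\subset A$.
\end{definition}

Admissibility is automatic when $A$ and $B$ are $\Z$-stable. It is needed in general, because $\mathbb C$ and $\Z$ have the same $\Inv^+$. The unitization serves to separate algebras such as $\mathcal O_2$ and $\mathcal O_2\otimes\mathcal K$.

\begin{lemma}\label{units}
Let $C=\bigoplus C^i$ be a finite sum of blocks with units $e^i$, and let $B\in\AS$. A morphism $\Phi:\Inv^+(C)\to\Inv^+(B)$ is determined by $\nu[1-1_C]$, the classes $\nu e^i$ and the morphisms $\Phi_{e^i}$. The same holds for $\Inv^0$. Given a morphism of $\Inv^0$, any choice of completions at the $e^i$ extends uniquely to a morphism of $\Inv^+$.
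\end{lemma}

\begin{proof}
If $0\ne y\in V(C^i)$, then $\nu y$ is an order unit for the corner given by $\nu e^i$. By \ref{proj}, it is determined by $\alpha_{e^i}$. This determines $\nu$.

If $x=\sum x_i$ with $x_i\in\Sigma C^i$, then $I_C(x)=\bigoplus I_C(x_i)$. For $x_i\neq0$, \ref{corners}(i) gives
\begin{equation}\label{formula}
\Phi_x\,\iota_{x_i,x}=\iota_{\nu x_i,\nu x}\,\iota_{\nu x_i,\nu e^i}^{-1}\,\Phi_{e^i}\,\iota_{x_i,e^i}.
\end{equation}
Conversely, this formula defines completions at all $x$. They commute with the maps $\iota$ because $\iota_{y,z}\iota_{x,y}=\iota_{x,z}$.
\end{proof}

\begin{para}\label{oldinv}
Let $W(D)\subset R(D)$ be the image of the closed real span of $\rho K_0(D)$. It is a closed divisible subgroup, and $R(D)/W(D)$ is a Banach space. Hence the torsion subgroup of $\Ka(D)/W(D)$ is closed and maps isomorphically onto $\tor K_1(D)$. Let $\Kt(D)$ be the quotient of $\Ka(D)/W(D)$ by this subgroup. There is an exact sequence
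\begin{equation}\label{tilde}
0\to R(D)/W(D)\to\Kt(D)\to K_1(D)/\tor\to0 .
\end{equation}
The invariant $\Inv$ consists of $\Inv^0$ and the groups $\Kt$ of the corners. Its morphisms include homomorphisms $\chi_x$ between these groups, compatible with the maps $\iota$ and with \eqref{tilde}.

We compare this with [CJL]. If $D$ has stable rank one, then $\Ka(D)=U(D)/\overline{DU(D)}$ by [Th1] and [NT]. So $\Kt(D)$ is the group $U(D)/\widetilde{SU}(D)$ of [CJL], provided that the projections in $D$ generate $K_0(D)$. This holds for the corners of ATAI algebras, by Riesz decomposition, and for the corners of the algebras in Theorem \ref{examples}.

The $K$-theoretic part of the invariant in [CJL] is $(\uK(A),\uK(A)^+,\Sigma A)$, with the order of [DG]. For stably finite $A\in\AS$ it determines ours. First, $\tilde A$ has stable rank one. So $V(\tilde A)$ is the submonoid of $K_0(A)\oplus\mathbb Z$ generated by $K_0(A)^+$ and the elements $[1]-x$ with $x\in\Sigma A$. Second, $\uK(pAp)$ is the subgroup of $\uK(A)$ generated by the positive elements whose $K_0$-component is at most a multiple of $[p]$. This is because a projection over $A\otimes C(X)$, with $X$ connected, takes all its values in the ideal generated by any one of them. Thus an isomorphism of $\Inv^0$ or $\Inv$ in the sense of [CJL] gives one in our sense.
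\end{para}

\section{Local Approximation Lemmas}

\begin{definition}
A \emph{model} is a block $M$ such that $K_*(M)$ is finitely generated, $\Aff T(M)$ is finite-dimensional, and, if $M$ has a trace, $\rho:K_0(M)\otimes\R\to\Aff T(M)$ is injective. A morphism $(\alpha,\gamma,\beta)$, or a unital homomorphism inducing it, is \emph{strict} if $\gamma(f)\gg0$ for all nonzero $f\ge0$. A strict morphism followed by any morphism is strict.

For each model $M$, fix $u_1,\dots,u_r\in\Ka(M)$ that map to a basis of $K_1(M)/\tor$. By Lemma \ref{complete}, a completion is determined by the elements $\beta u_j$, and these can be arbitrary lifts of the $\alpha\pi u_j$. For morphisms $\Phi,\Phi':I(M)\to I(D)$, put $d(\Phi,\Phi')=\infty$ if $\alpha\ne\alpha'$. Otherwise put
\[
d(\Phi,\Phi')=\max\big\{\|\gamma-\gamma'\|,\ \max_j\|\beta u_j-\beta'u_j\|\big\}.
\]
We write $d(\phi,\psi)$ for $d(I(\phi),I(\psi))$. Composition on the left does not increase $d$. By \eqref{torsion}, $d(\Phi_k,\Phi)\to0$ if and only if $\alpha_k=\alpha$ eventually and $\gamma_k\to\gamma$, $\beta_k\to\beta$ pointwise.
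\end{definition}

We denote the standard basis of $\R^m$ by $(b_l)$, and the vector $(1,\dots,1)$ by $1$.

\begin{lemma}\label{riesz}
Let $T$ be a nonempty Choquet simplex. Let $X$ be a finite-dimensional real vector space, let $u\in X$, and let $S\subset X$ be finite. Let $f:X\to\Aff T$ be linear with $f(u)=1$.

\textup{(a)} If $f(S)\ge0$, then $f=gh$ for linear maps $h:X\to\R^m$ and $g:\R^m\to\Aff T$ such that $h(u)=1$, $h(S)\ge0$ and $g$ is positive.

\textup{(b)} If $f(s)\gg0$ for all $s\in S$, one can also arrange that $h$ is injective, $h(s)\gg0$ for all $s\in S$, and $g(b_l)\gg0$ for all $l$.

\textup{(c)} If $\Delta\to K$ is an affine surjection from a finite-dimensional simplex onto a polytope, then every continuous affine map $T\to K$ lifts to $\Delta$.
\end{lemma}

\begin{proof}
(a) Add to $S$ the elements $Nu\pm x$, where $x$ runs through a basis of $X$ and $N$ is large. Then $\R^S\to X$ is onto, and its composite with $f$ is positive.

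Suppose that $g:\R^m\to\Aff T$ is positive and $g(z)=0$. Let $P=\{i:z_i>0\}$ and $Q=\{j:z_j<0\}$. Riesz decomposition in $\Aff T$ gives $a_{ij}\ge0$ with $\sum_ja_{ij}=z_ig(b_i)$ for $i\in P$ and $\sum_ia_{ij}=|z_j|g(b_j)$ for $j\in Q$. Introduce basis vectors $b_{ij}$ with images $a_{ij}$. The positive map
\[
b_i\mapsto z_i^{-1}\sum_jb_{ij},\qquad b_j\mapsto|z_j|^{-1}\sum_ib_{ij},\qquad b_l\mapsto b_l\quad(l\notin P\cup Q)
\]
kills $z$, and $g$ factors positively through it.

Apply this step successively to a basis of the kernel of $\R^S\to X$. We obtain $f=gh$ with $h(S)\ge0$. Since $h(Nu\pm x)\ge0$, a coordinate in which $h(u)$ vanishes is zero on $h(X)$. Delete these coordinates and rescale the others.

(b) Choose functionals $\lambda_1,\dots,\lambda_N$ that span $X^*$, equal $1$ at $u$, and are strictly positive on $S$. They can be found near $x\mapsto f(x)(\omega)$, for any $\omega\in T$. For small $t,\eta>0$, the map
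\[
f'=(1-t)^{-1}\Big(f-\frac tN\sum_i\lambda_i(\cdot)1\Big)
\]
satisfies $f'(s)\geq\eta$ on $S$. Apply (a) to $f'$ and $S-\eta u$ to get $f'=g'h'$. Put $h=(h',\lambda_1,\dots,\lambda_N)$ and $g(a,c)=(1-t)g'(a)+\frac tN\sum_ic_i$. Then $f=gh$, the map $h$ is injective, and $h(s)\gg0$ on $S$. Finally, replace $(h,g)$ by $(L^{-1}h,gL)$. Here $L(a)=(1-t')a+t'\bar a1$, where $\bar a$ is the mean of the coordinates and $t'>0$ is small.

(c) Apply (a) to the dual map $\Aff K\to\Aff T$, with $S$ a finite generating set of the positive cone. The coordinates of $h$ are evaluations at points $y_l\in K$, and the given map is $\omega\mapsto\sum_lg(b_l)(\omega)y_l$. Lift the points $y_l$.
\end{proof}

\begin{lemma}\label{models}
Every block $C$ is the closure of an increasing union of unital subalgebras $M_k$ which are models and whose inclusions in $C$ are strict. If $C$ is $\Z$-stable, so are the $M_k$.
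\end{lemma}

\begin{proof}
A matrix algebra is its own model, so let $C$ be $\Z$-stable. Write $K_0(C)=\bigcup G_k$ and $K_1(C)=\bigcup G'_k$ as increasing unions of finitely generated subgroups, with $G_0=\mathbb Z[1]$. If $C$ is traceless, put $X_k=0$ and go to the last paragraph.

Otherwise let $(a_k)$ be dense in $\Aff T(C)$. We construct spaces $X_k=\R^{m_k}$, injections $\rho_k:G_k\otimes\R\to X_k$ with $\rho_k[1]=1$, and strict unital maps $g_k:X_k\to\Aff T(C)$ with $g_k\rho_k=\rho$. Start with $X_0=\R$.

Given stage $k$, let $X$ be the direct sum of $\R$ and the pushout of $X_k\leftarrow G_k\otimes\R\to G_{k+1}\otimes\R$. Both $X_k$ and $G_{k+1}\otimes\R$ embed in $X$. Let $f:X\to\Aff T(C)$ extend $g_k$ and $\rho$, and send the generator of the extra summand to $a_k$. Let $S$ consist of the standard basis of $X_k$ and the elements $(\|g_kz\|+2^{-k})1\pm z$, where $z$ runs through a finite $2^{-k}$-net in the unit ball of $X_k$. Lemma \ref{riesz}(b) provides $X_{k+1}$, $\rho_{k+1}$, $g_{k+1}$, and a strict unital map $h_k:X_k\to X_{k+1}$. They satisfy $g_{k+1}h_k=g_k$ and
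\[
\|h_kx\|\le\|g_kx\|+3\cdot2^{-k}\|x\|\qquad(x\in X_k).
\]
So the completed inductive limit of the $X_k$ maps unitally and isometrically onto $\Aff T(C)$. Such a map is an order isomorphism.

By Theorem \ref{known}(b),(c), the data $(G_k,G_k',X_k)$ and the maps between them are realized by $\Z$-stable models $M_k$ and strict unital homomorphisms. The limit is a $\Z$-stable block with the same $KT_u$ as $C$. It is therefore isomorphic to $C$.
\end{proof}

\begin{lemma}\label{lift}
Let $M$ be a model, let $\delta>0$, and let $D=\varinjlim D_m$ be a unital inductive limit with canonical maps $j_m:D_m\to D$.

\textup{(a)} If $\Phi:I(M)\to I(D)$ is strict, then for some $m$ there is a strict $\Psi:I(M)\to I(D_m)$ with $d(I(j_m)\Psi,\Phi)<\delta$.

\textup{(b)} If $\Psi,\Psi':I(M)\to I(D_m)$ have distance less than $\delta$ after composition with $I(j_m)$, then this already holds at some finite stage.
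\end{lemma}

\begin{proof}
Since $K_*(M)$ is finitely generated, $\Hom_\Lambda(\uK(M),\uK(\cdot))=KK(M,\cdot)$ by [DL]. By the UCT, this functor commutes with inductive limits.

(a) Lift $\alpha$ to a unit-preserving $\alpha'$ at some stage. If $D$ is traceless, then so is $D_m$ for large $m$, by compactness, and we are done.

Otherwise $\Aff T(M)=\R^s$ contains $K_0(M)\otimes\R$. Define $\gamma'$ on this subspace as $\rho\alpha'$. On a basis of a complement, define $\gamma'$ by approximating the values of $\gamma$ at a finite stage. Then $j_m\gamma'$ is as close to $\gamma$ as we wish, so we may assume that $j_m\gamma'(b_l)\gg0$ for all $l$. By compactness, $\gamma'(b_l)\gg0$ at a later stage.

Choose a completion $\beta'$. The elements $\beta u_j-j_m\beta'u_j$ lie in $R(D)$. Approximate them within $\delta$ from a later stage, and alter $\beta'$ there by Lemma \ref{complete}.

(b) The maps on $\uK$ agree at a later stage. The estimate for $\gamma-\gamma'$ involves only the finitely many extreme points of the unit ball of $\Aff T(M)$. At a later stage $\beta u_j-\beta'u_j=\Th f_j$. The inequality $\|\Th j_mf_j\|<\delta$ is witnessed by a $K_0$-class from a finite stage. Now use \ref{corners}(ii).
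\end{proof}

The next lemma is the main step. The constant $\delta$ does not depend on $D$.

\begin{lemma}\label{uniform}
Let $M$ be a model, let $F\subset M$ be finite, and let $\varepsilon>0$. There is $\delta>0$ with the following property. If $D$ is a block and $\phi,\psi:M\to D$ are unital homomorphisms with $d(\phi,\psi)<\delta$, then there is a unitary $v\in D$ such that $\|v\phi(a)v^*-\psi(a)\|<\varepsilon$ for all $a\in F$.
\end{lemma}

\begin{proof}
If $M$ is a matrix algebra or $D$ is traceless, then $d(\phi,\psi)<\infty$ implies $I(\phi)=I(\psi)$, and Theorem \ref{known}(a) applies. So we consider only $\Z$-stable $M$ and $D$ with traces. We construct a universal pair of maps at distance at most $1/k$.

Let $P_k$ be the set of $(\sigma,\tau,t)\in T(M)\times T(M)\times[-1/k,1/k]^r$ such that $\sigma$ and $\tau$ agree on $K_0(M)$ and $|f(\sigma)-f(\tau)|\le\|f\|/k$ for all $f\in\Aff T(M)$. This is a nonempty polytope. Choose a finite-dimensional simplex $\Delta_k$ and an affine surjection $(\sigma_k,\tau_k,t_k):\Delta_k\to P_k$. Let $E_k$ be a $\Z$-stable block with the $K$-groups and unit class of $M$, with $T(E_k)=\Delta_k$, and with pairing $x\mapsto\rho(x)\circ\sigma_k$.

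By Theorem \ref{known}(b), there is a unital $\phi_k:M\to E_k$ that induces the identity on $K_*$ and $\sigma_k$ on traces. The map $\uK(\phi_k)$ is bijective by the five lemma. By Lemma \ref{complete} and Theorem \ref{known}(a), there is a unital $\psi_k:M\to E_k$ that induces $\uK(\phi_k)$ on $\uK$ and $\tau_k$ on traces, and satisfies
\[
\psi_{k*}u_j=\phi_{k*}u_j+\Th(t_{k,j})\qquad(1\le j\le r).
\]
Then $d(\phi_k,\psi_k)\le1/k$.

\emph{Claim. If $\phi,\psi:M\to D$ satisfy $d(\phi,\psi)<1/k$, then there is a unital $\theta:E_k\to D$ with $I(\theta\phi_k)=I(\phi)$ and $I(\theta\psi_k)=I(\psi)$.}

Choose $g_j\in\Aff T(D)$ with $\|g_j\|<1/k$ and $\Th g_j=\psi_*u_j-\phi_*u_j$. The map $\omega\mapsto(\omega\phi,\omega\psi,(g_j(\omega))_j)$ sends $T(D)$ into $P_k$. By Lemma \ref{riesz}(c), it lifts to a map $\lambda:T(D)\to\Delta_k$. The pair $(\uK(\phi)\uK(\phi_k)^{-1},\lambda^*)$ is a morphism $I^0(E_k)\to I^0(D)$. Complete it so that $\phi_{k*}u_j\mapsto\phi_*u_j$. Then
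\[
\psi_{k*}u_j\mapsto\phi_*u_j+\Th(t_{k,j}\circ\lambda)=\phi_*u_j+\Th g_j=\psi_*u_j.
\]
A homomorphism $\theta$ inducing this morphism proves the claim.

Apply the claim to $(\phi_{k+1},\psi_{k+1})$ to get maps $\theta_k:E_k\to E_{k+1}$. Their limit $E$ is a $\Z$-stable block. The maps $\theta_{1,\infty}\phi_1$ and $\theta_{1,\infty}\psi_1$ have distance at most $1/k$ for every $k$. So they have the same total invariant and are approximately unitarily equivalent. Approximating a unitary of $E$ at a finite stage, we find $k$ such that $\theta_{1,k}\phi_1$ and $\theta_{1,k}\psi_1$ are unitarily conjugate to within less than $\varepsilon$ on $F$.

Put $\delta=1/k$. Given $\phi$ and $\psi$, take $\theta$ from the claim. By Theorem \ref{known}(a), $\phi$ and $\psi$ are approximately unitarily equivalent to $\theta\theta_{1,k}\phi_1$ and $\theta\theta_{1,k}\psi_1$, respectively. The conclusion follows.
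\end{proof}

\begin{lemma}\label{matrix}
Every $A\in\AS$ has a system $(A_n)$ in which $e_n^iAe_n^i$ is not $\Z$-stable whenever $A_n^i$ is a matrix algebra.
\end{lemma}

\begin{proof}
Start with any system. Let $J_n$ be the sum of the blocks $A_n^i$ for which $e_n^iAe_n^i$ is $\Z$-stable. By \ref{blocks}, $J_n\subset J_{n+1}$. The algebras
\[
A_n'=A_n\otimes1+J_n\otimes\Z\subset A\otimes\Z
\]
form an increasing sequence of finite sums of blocks. Let $A'$ be the closure of their union.

Let $F\subset A_n$ and $G\subset A_n'$ be finite. Let $e$ be the unit of $J_n$, which is central in $A_n$ and $A_n'$. The corner $E=eAe$ is $\Z$-stable, and $E\otimes\Z\subset A'$. The map $j:a\mapsto a\otimes1$ from $E$ to $E\otimes\Z$ is approximately unitarily equivalent to an isomorphism [TW1, Theorem 2.2]. Choose such an isomorphism $\theta$ close to $j$ on $eF$. Then choose a unitary $v\in E\otimes\Z$ such that $v^*\theta(\cdot)v$ is close to $j$ on $eF\cup\theta^{-1}(eG)$. The unitary $v+1-e$ almost commutes with $F\otimes1$ and conjugates $G$ almost into $A\otimes1$.

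By [Ro1, Proposition 2.3.5], the inclusion $A\to A'$ is approximately unitarily equivalent to an isomorphism. So $pAp\cong pA'p$ for every projection $p\in A$. The matrix blocks of $A_n'$ are the blocks of $A_n$ outside $J_n$ that are matrix algebras. Hence $(A_n')$ is the required system.
\end{proof}

\begin{definition}
A system $(A_n)$ is \emph{standard} if
\begin{enumerate}
\item[(S1)] all its blocks are models;
\item[(S2)] each inclusion $A_n^i\subset e_n^iA_{n+1}e_n^i$ is strict;
\item[(S3)] it has the property in Lemma \ref{matrix}.
\end{enumerate}
By (S3) and \ref{blocks}, if $q\in A_n$ and $qAq$ is $\Z$-stable, then all blocks of $qA_mq$ are $\Z$-stable for $m\ge n$.

Let $C=\bigoplus C^i$ be a finite sum of models. For $\Phi,\Phi':\Inv^+(C)\to\Inv^+(B)$, put $d(\Phi,\Phi')=\max_id(\Phi_{e^i},\Phi'_{e^i})$ if $\nu=\nu'$, and $d(\Phi,\Phi')=\infty$ otherwise. By \eqref{formula}, convergence in $d$ implies pointwise convergence at every corner. So for every homomorphism $g:C'\to C$ between finite sums of models,
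\begin{equation}\label{cont}
d(\Phi_k,\Phi)\to0\quad\Longrightarrow\quad d(\Phi_kg_*,\Phi g_*)\to0.
\end{equation}
Below, a homomorphism into $B_m$ is regarded as a homomorphism into $B$.
\end{definition}

\begin{lemma}\label{exist}
Let $(A_n)$ and $(B_m)$ be standard systems. Let $\Phi:\Inv^+(A)\to\Inv^+(B)$ satisfy $\nu\Sigma_\Z A\subset\Sigma_\Z B$. For every $n$ and $\delta>0$, there are $m$ and a homomorphism $f:A_n\to B_m$ with $d(f_*,\Phi|_n)<\delta$.
\end{lemma}

\begin{proof}
We have $[1]=\nu[1-1_{A_n}]+\sum_i\nu e_n^i$ in $V(\tilde B)$. So for some $m$ there are orthogonal projections $q_i\in B_m$ with $[q_i]=\nu e_n^i$ and $[1-\sum q_i]=\nu[1-1_{A_n}]$.

By (S2), the morphism $I(A_n^i)\to I(q_iBq_i)$ is strict. Lemma \ref{lift}(a) approximates it by a morphism into $I(q_iB_mq_i)$, after increasing $m$. If $A_n^i$ is $\Z$-stable, then so is $e_n^iAe_n^i$, hence so is $q_iBq_i$, and hence so are all blocks of $q_iB_mq_i$. Theorem \ref{known}(a) therefore realizes the morphism block by block. Let $f$ be the sum of the resulting homomorphisms. It induces the same map on $V(\tilde A_n)$ as $\Phi|_n$, as in the proof of Lemma \ref{units}.
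\end{proof}

\begin{lemma}\label{unique}
Let $C$ be a finite sum of models, let $F\subset C$ be finite, and let $\varepsilon>0$. There is $\delta>0$ with the following property. If $B\in\AS$ and $f,g:C\to B_m$ satisfy $d(f_*,g_*)<\delta$, then there are $m'\geq m$ and a unitary $v\in\tilde B_{m'}$ with $\|vf(a)v^*-g(a)\|<\varepsilon$ for all $a\in F$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{uniform} for all the blocks of $C$. The maps on $V(\tilde C)$ agree. So at a later stage $f(e^i)\sim g(e^i)$ and $1-f(1_C)\sim1-g(1_C)$. After a unitary conjugation, we may assume that $f(e^i)=g(e^i)=q_i$. By Lemma \ref{lift}(b), the two maps $C^i\to q_iB_{m'}q_i$ have distance less than $\delta$ for large $m'$. Apply Lemma \ref{uniform} in each block of $q_iB_{m'}q_i$.
\end{proof}

\section{Main Theorems}

\begin{theorem}\label{standard}
Every $A\in\AS$ is the limit of a standard system.
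\end{theorem}

\begin{proof}
Take $(A_n)$ from Lemma \ref{matrix}. By Lemma \ref{models}, each $A_n$ is the closure of an increasing union of unital subalgebras $C_{n,k}=\bigoplus_iM^i_{n,k}$ which are sums of models.

We first show that the inclusion $C_{n,k}\to A_{n+1}$ is approximated on any finite set by homomorphisms into $C_{n+1,k'}$, for large $k'$, which are strict on each block. Conjugating by a unitary close to $1$, we may assume that the orthogonal projections $p=e_n^ie_{n+1}^j$ lie in $C_{n+1,k'}$. For $p\ne0$, the partial map $M^i_{n,k}\to pA_{n+1}^jp$ is strict. Lemma \ref{lift}(a) and Theorem \ref{known}(a) give a strict homomorphism into $pM^j_{n+1,k'}p$, for larger $k'$, at an arbitrarily small distance $d$ from it. By Lemma \ref{uniform}, this homomorphism is close to the partial map on the finite set, after conjugation by a unitary of $pA_{n+1}^jp$. Approximating that unitary at a finite stage proves the assertion.

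Now choose inductively $C_n=C_{n,k_n}$, finite sets $F_n\subset C_n$, and such homomorphisms $\psi_n:C_n\to C_{n+1}$ with $\|\psi_n(a)-a\|<2^{-n}$ on $F_n$. Fix dense sequences in all $A_l$ and $C_l$. We require $F_n$ to contain the block units, the set $\psi_{n-1}(F_{n-1})$, and the images of the first $n$ terms of the sequences in $C_1,\dots,C_n$. We also require it to approximate within $2^{-n}$ the first $n$ terms of the sequences in $A_1,\dots,A_n$.

Then $a\mapsto\lim_m\psi_{n,m}(a)$ defines an isometric homomorphism from $\varinjlim(C_n,\psi_n)$ to $A$. Its range is dense, so it is an isomorphism. It moves each block unit by less than $1$, so (S3) is preserved.
\end{proof}

\begin{theorem}\label{main}
Let $A$ and $B$ be inductive limits of sequences of finite direct sums of unital simple separable C*-algebras of finite nuclear dimension with the UCT.

\textup{(a)} Every morphism $\Phi:\Inv^+(A)\to\Inv^+(B)$ with $\nu\Sigma_\Z A\subset\Sigma_\Z B$ is induced by a homomorphism $A\to B$.

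\textup{(b)} Every admissible isomorphism $\Phi:\Inv^+(A)\to\Inv^+(B)$ is induced by an isomorphism $A\to B$.

In particular, if $A$ and $B$ are $\Z$-stable, then $A\cong B$ if and only if $\Inv^+(A)\cong\Inv^+(B)$.
\end{theorem}

\begin{proof}
Use standard systems for $A$ and $B$.

(b) We construct homomorphisms $f_l:A_{n_l}\to B_{m_l}$ and $g_l:B_{m_l}\to A_{n_{l+1}}$, and finite sets $F_l\subset A_{n_l}$ and $G_l\subset B_{m_l}$. The sets increase, have dense unions, and satisfy $f_l(F_l)\subset G_l$ and $g_l(G_l)\subset F_{l+1}$. Let $\delta_l$ and $\delta_l'$ be given by Lemma \ref{unique} for $(F_l,2^{-l})$ and $(G_l,2^{-l})$. We require
\[
d(f_{l*},\Phi|_{n_l})<\delta_l,\qquad d(g_{l*},\Phi^{-1}|_{m_l})<\delta_l',
\]
and that $g_lf_l$ and $f_{l+1}g_l$ be within $2^{-l}$ of the inclusions on $F_l$ and $G_l$, respectively.

Lemma \ref{exist} gives $f_1$. Suppose that $f_l$ is given, and choose $G_l$ and $\delta'_l$. By Lemma \ref{exist}, there are maps $h_k$ from $B_{m_l}$ to finite stages of $A$ with $d(h_{k*},\Phi^{-1}|_{m_l})\to0$. By \eqref{cont}, $d(h_{k*}f_{l*},\Phi^{-1}f_{l*})\to0$. Moreover,
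\[
d(\Phi^{-1}f_{l*},\mathrm{id}|_{n_l})\le d(f_{l*},\Phi|_{n_l})<\delta_l.
\]
So for large $k$, both $d(h_{k*},\Phi^{-1}|_{m_l})<\delta_l'$ and $d((h_kf_l)_*,\mathrm{id}|_{n_l})<\delta_l$. By Lemma \ref{unique}, a unitary conjugate of $h_k$ at a later stage can serve as $g_l$. The map $f_{l+1}$ is constructed in the same way. By \eqref{cont}, we can also require that $d(f_{l*}|_n,\Phi|_n)<1/l$ for all $n\le n_l$.

Elliott's intertwining argument [Ro1, Section 2.3] gives an isomorphism $\Gamma:A\to B$ such that $f_l\to\Gamma$ pointwise on each $A_n$. Under pointwise convergence, the images of a given class in $V$ or $\uK$ eventually agree, and the images of a given element of $\Aff T$ or $\Ka$ converge. Hence $\Gamma_*|_n=\Phi|_n$ for all $n$. By \ref{corners}(ii), $\Gamma_*=\Phi$.

(a) Choose $f_l:A_l\to B_{m_l}$ with $d(f_{l*},\Phi|_l)<\delta_l/2$. By \eqref{cont}, we can arrange also that $d(f_{l+1*}|_l,\Phi|_l)<\delta_l/2$, and that $d(f_{l*}|_n,\Phi|_n)<1/l$ for $n\le l$. By Lemma \ref{unique}, after a unitary conjugation $f_{l+1}$ is within $2^{-l}$ of $f_l$ on $F_l$. The pointwise limit of the $f_l$ induces $\Phi$, as before.
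\end{proof}

\begin{para}\label{obstruction}
We now measure the difference between $\Inv^+$ and the two smaller invariants. Let $(\mathcal I,Y)$ be either $(\Inv^0,R)$ or $(\Inv,W)$. Fix $A\in\AS$ and a system $(A_n)$. A \emph{marking} of $B\in\AS$ is an admissible isomorphism $\Phi:\mathcal I(A)\to\mathcal I(B)$. Two marked algebras $(B,\Phi)$ and $(B',\Phi')$ are \emph{equivalent} if $\Gamma_*\Phi=\Phi'$ for some isomorphism $\Gamma:B\to B'$.

Let $H_n$ be the group of families of homomorphisms $K_1(pA_np)/\tor\to Y(pAp)$, indexed by $[p]\in\Sigma A_n$, that commute with the maps $\iota$. As in Lemma \ref{units},
\[
H_n\cong\bigoplus_i\Hom\big(K_1(A_n^i)/\tor,\ Y(e_n^iAe_n^i)\big).
\]
Restriction gives maps $r:H_{n+1}\to H_n$. Recall that $\varprojlim^1H_n$ is the quotient of $\prod H_n$ by the subgroup of sequences $(c_n-rc_{n+1})_n$.

Let $\Phi$ be a marking. A \emph{lift at stage $n$} is a family $\beta_n$ of completions that makes $\Phi|_n$ a morphism of $\Inv^+$. When $\mathcal I=\Inv$, we require in addition that $\beta_n$ induce the given maps on $\Kt$. Lifts exist by Lemmas \ref{complete} and \ref{units}. For the additional requirement, note that the discrepancy at a block unit is a homomorphism $K_1/\tor\to R/W$. It lifts to $R$ because $W$ is divisible.

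Identify the groups $Y$ of corresponding corners of $A$ and $B$ by means of $\Phi$. Then the lifts at stage $n$ form a torsor under $H_n$. So we have elements $c_n=\beta_n-\beta_{n+1}|_n\in H_n$, and the class
\[
o(B,\Phi)=[(c_n)]\in{\varprojlim}^1H_n
\]
does not depend on the lifts.
\end{para}

\begin{theorem}\label{limone}
\textup{(a)} Two marked algebras are equivalent if and only if they have the same class $o$. In particular, a marking $\Phi$ is induced by an isomorphism $A\to B$ if and only if $o(B,\Phi)=0$.

\textup{(b)} If $A$ is $\Z$-stable and $(A_n)$ is standard, then $o$ is a bijection from the equivalence classes of marked algebras onto $\varprojlim^1H_n$.
\end{theorem}

\begin{proof}
(a) An equivalence carries lifts to lifts, so it preserves $o$. Conversely, suppose that $o(B,\Phi)=o(B',\Phi')$. After changing the lifts, we may assume that $(\beta_n)$ and $(\beta_n')$ give the same sequence $(c_n)$. For $p\in A_n$ and $x=[p]$, define a map from the group $\Ka$ of $I_B(\nu x)$ to that of $I_{B'}(\nu'x)$ by
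\begin{equation}\label{glue}
\Th\gamma_xf+\beta_mw\ \longmapsto\ \Th\gamma'_xf+\beta'_mw\qquad\big(f\in\Aff T(pAp),\ w\in\Ka(pA_mp),\ m\ge n\big).
\end{equation}
Every element has the form on the left, because $\alpha_x$ and $\gamma_x$ are onto.

We check that \eqref{glue} is well defined. Moving $w$ from stage $m$ to stage $m+1$ adds a lift of $c_m\pi w$ to $f$, and this correction is the same on both sides. So we may take $m$ as large as we wish. If the left side is zero, then $\pi w$ vanishes at a later stage, and there $w=\Th g$ for some $g$. Thus $\Th\gamma_x(f+g)=0$. Hence $f+g\in\overline{\rho K_0(pAp)}$, and the right side is zero. By symmetry, \eqref{glue} is bijective.

The maps \eqref{glue} are compatible with $\Th$, $\pi$, $\zeta^k$ and $\iota$, because the $\beta_m$ and $\beta_m'$ are and every class in $\uK$ comes from a finite stage. When $\mathcal I=\Inv$, they induce $\chi'_x\chi_x^{-1}$. So they extend $\Phi'\Phi^{-1}$ to an admissible isomorphism of $\Inv^+$, and Theorem \ref{main} applies. For the last assertion, note that $o(A,\mathrm{id})=0$.

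(b) We must realize a given sequence $(c_n)\in\prod H_n$. All blocks are $\Z$-stable by (S3).

\emph{Step 1: reduction to finite stages.} By (S1), $H_n$ is a finite product of complete metric groups $Y(e_n^iAe_n^i)$, and $r$ is continuous. Let $H_{n,m}\subset H_n$ consist of the elements whose values at each $e_n^i$ lie in the image of $Y(e_n^iA_me_n^i)$. Then $\bigcup_mH_{n,m}$ is dense in $H_n$, and $rH_{n+1,m}\subset H_{n,m}$ by \eqref{formula}.

Choose $c_n'\in\bigcup_mH_{n,m}$ such that $r^{n-l}(c_n-c_n')$ has norm less than $2^{-n}$ for all $l\le n$. The series $a_l=\sum_{n\ge l}r^{n-l}(c_n-c_n')$ converge, and $a_l-ra_{l+1}=c_l-c_l'$. So we may assume that $c_n\in H_{n,m(n)}$ for some $m(n)$.

Choose $n_1<n_2<\cdots$ with $m(n)\le n_{k+1}$ for all $n<n_k$. Passing to this subsequence induces an isomorphism on $\varprojlim^1$ that respects $o$. It replaces $(c_n)$ by the elements $\sum_{n_k\le n<n_{k+1}}r^{n-n_k}c_n\in H_{n_k,n_{k+2}}$. After renumbering, we may therefore assume that $c_n\in H_{n,n+2}$.

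\emph{Step 2: enlarging the trace spaces.} Let $B_n^i$ be a $\Z$-stable block with the $K$-groups and unit class of $A_n^i$, with trace simplex $T(e_n^iA_{n+1}e_n^i)$, and with the pairing given by the inclusion $A_n^i\subset e_n^iA_{n+1}e_n^i$. By Theorem \ref{known} and Lemma \ref{complete}, there are unital homomorphisms
\[
A_n^i\xrightarrow{\ s_n\ }B_n^i\xrightarrow{\ t_n\ }e_n^iA_{n+1}e_n^i
\]
such that $s_n$ is the identity on $K_*$, $t_n$ is the identity on $\Aff T$, and $t_ns_n$ has the same total invariant as the inclusion. Here $t_n$ can be chosen as required because $\uK(s_n)$ is bijective. Put $B_n=\bigoplus_iB_n^i$. By Lemma \ref{units}, $t_ns_n$ and the inclusion induce the same morphism $\Inv^+(A_n)\to\Inv^+(A_{n+1})$.

For every projection $q\in B_{n+1}$, the map $t_{n+1}$ sends $\Aff T(qB_{n+1}q)$ onto $\Aff T(t_{n+1}(q)A_{n+2}t_{n+1}(q))$. If $q$ lies in a single block, this follows from \ref{corners}(i). The general case follows because $\hat a=\sum_j\widehat{q_jaq_j}$ whenever the unit of a corner is a sum of projections $q_j$.

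Take $q=s_{n+1}(e_n^i)$, so that $t_{n+1}(q)\sim e_n^i$ in $A_{n+2}$. The group $K_1(A_n^i)/\tor$ is free. So the $i$-th component of $c_n$ is the image under $t_{n+1}$ of a homomorphism
\[
c_n'':K_1(B_n^i)/\tor\to R(qB_{n+1}q).
\]

\emph{Step 3: twisting.} By Lemma \ref{complete} and Theorem \ref{known}(a), there is a homomorphism $\psi_n:B_n\to B_{n+1}$ with the following properties. It agrees with $s_{n+1}t_n$ on the block units. On each block it has the same $(\alpha,\gamma)$ as $s_{n+1}t_n$, and its completion is larger by $c_n''\pi$. Let $B=\varinjlim(B_n,\psi_n)$. This algebra is $\Z$-stable.

By Lemma \ref{units}, $\psi_n$ and $s_{n+1}t_n$ agree on $\Inv^0$. So the maps $s_n$ and $t_n$ intertwine the two systems of invariants $\Inv^0$ exactly. They induce mutually inverse isomorphisms $\Phi:\Inv^0(A)\to\Inv^0(B)$ and $\Phi^{-1}$. The maps $\beta_n$ induced by $s_n:A_n\to B$ are lifts of $\Phi$. The difference $\beta_n-\beta_{n+1}|_n$ is given by $c_n''$, which $\Phi^{-1}$ sends to $t_{n+1}c_n''=c_n$. This finishes the case $\mathcal I=\Inv^0$.

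If $\mathcal I=\Inv$, then the $c_n$ take values in $W$, so the $\beta_n$ are compatible modulo $W$. By the argument used for \eqref{glue}, the rule $\Th f+w\mapsto\Th\gamma_xf+\beta_mw$ defines homomorphisms $\chi_x$ on the groups $\Kt$. They are isomorphisms by \eqref{tilde} and the five lemma. They make $\Phi$ a marking for $\Inv$, with lifts $\beta_n$.
\end{proof}

Say that a system has property (V) if $\overline{\rho K_0(A_n^i)}$ is a real vector space for each of its $\Z$-stable blocks.

\begin{corollary}\label{cor}
Let $A,B\in\AS$.

\textup{(A)} Suppose that $K_1(A)$ is torsion, or that all $A_n^i$ have real rank zero. Then every admissible isomorphism $\Inv^0(A)\to\Inv^0(B)$ is induced by an isomorphism $A\to B$.

\textup{(B)} If $(A_n)$ has property \textup{(V)}, then every admissible isomorphism $\Inv(A)\to\Inv(B)$ is induced by an isomorphism $A\to B$.

\textup{(C)} If $(A_n)$ and $(B_n)$ both have property \textup{(V)}, then every isomorphism of $\Inv^0$ or $\Inv$ is admissible.
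\end{corollary}

Approximately divisible blocks satisfy the condition in (V). Indeed, the class of a projection can then be written as $ka+(k+1)b$ with $a,b\ge0$, for arbitrarily large $k$. The multiples of $\rho(a+b)$ approximate the real multiples of its image. Infinite-dimensional simple nuclear TAI algebras with the UCT are approximately divisible, and hence $\Z$-stable ([Lin], [EGL], [TW2]). So by \ref{oldinv}, parts (B) and (C) contain [CJL, Theorem 4.2]. Parts (A) and (C) extend the theorems of [Jiang] and [Fa].

\begin{proof}
(A) If $K_1(A)$ is torsion, then so is each $K_1(pAp)$, by \ref{blocks}. The completions are then given by \eqref{torsion}, so they commute with the maps $\iota$. Apply Theorem \ref{main}.

A $\Z$-stable block of real rank zero has $R=0$ by [Ro2, Theorem 7.2]. If $A_n^i$ is $\Z$-stable, then all blocks of $e_n^iA_me_n^i$ are $\Z$-stable, so $R(e_n^iAe_n^i)=0$. Matrix blocks have $K_1=0$. Hence $H_n=0$, and Theorem \ref{limone}(a) applies.

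(B) The same argument gives $W(e_n^iAe_n^i)=0$ for each $\Z$-stable block. So again $H_n=0$.

(C) We show that $\Sigma_\Z A$ is determined by $V(A)$ and $\Sigma A$. We claim that $[p]\notin\Sigma_\Z A$ if and only if there are a projection $e\le p$ and a nonzero additive map $\lambda:V(eAe)\to\mathbb Z_{\ge0}$. We may take $e$ and $p$ in a finite stage. Note that if all the algebras $eA_me$ have unital representations of bounded dimension, then a limit along an ultrafilter gives a unital finite-dimensional representation of $eAe$.

Suppose that $e$ and $\lambda$ exist. On each block of $eA_me$, the map $\lambda$ is either zero or nonzero on every nonzero class. A $\Z$-stable block of $eA_me$ contains arbitrarily many orthogonal nonzero projections, by (V) and strict comparison, or by pure infiniteness. So $\lambda$ vanishes on such blocks. Thus $eA_me$ has a unital representation of dimension $\lambda[e]>0$ for all large $m$. It follows that neither $eAe$ nor $pAp$ is $\Z$-stable.

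Suppose that no such $e$ and $\lambda$ exist. Fix $m$ and coprime integers $k,l$. Let $e$ be a minimal projection in a matrix block of $pA_mp$. The corner $eAe$ has no finite-dimensional representation. So for large $m'$, the algebra $eA_{m'}e$ has no matrix block of size less than $kl$. The dimension drop algebra $Z_{k,l}$ therefore maps unitally to $eA_{m'}e$. This algebra is isomorphic to the relative commutant of the matrix block in its corner of $A_{m'}$. Each $\Z$-stable block of $pA_mp$ contains approximately central unital copies of $Z_{k,l}$. Hence $Z_{k,l}$ maps unitally to the central sequence algebra of $pAp$. By [TW2, Proposition 2.2], $pAp$ is $\Z$-stable.
\end{proof}

\begin{theorem}\label{examples}
\textup{(a)} There are continuum many pairwise non-isomorphic unital stably finite $\Z$-stable algebras in $\AS$ with the same $\Inv$. One can use only two blocks, each with a unique trace.

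\textup{(b)} There are continuum many pairwise non-isomorphic unital ATAI algebras with the same $\Inv^0$.

Both statements also hold for the invariants as defined in \textup{[CJL]}.
\end{theorem}

\begin{proof}
For (a), let $D=\Z$. Let $C$ be the $\Z$-stable block with a unique trace, $K_0(C)=\mathbb Z[1]$ and $K_1(C)=\mathbb Z$. For (b), let $D$ be a simple unital AI algebra with $K_0(D)=\mathbb Q$ and two extreme traces [Th2]. Let $C$ be the Bunce--Deddens algebra with $K_0(C)=\mathbb Q$.

In both cases $\Ka(D)=R(D)$. Fix a morphism $I^0(C)\to I^0(D)$ and an element $u\in\Ka(C)$ lifting a generator of $K_1(C)$. For each $\theta\in R(D)$, there is a unital $h_\theta:C\to D$ that induces this morphism and sends $u$ to $\theta$. Given a sequence $(\theta_n)$, let $A$ be the limit of the algebras $A_n=D^{n-1}\oplus C$ under the maps
\[
(d_1,\dots,d_{n-1},c)\mapsto(d_1,\dots,d_{n-1},h_{\theta_n}(c),c).
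\]
The induced maps on $\uK$ and on traces do not depend on $(\theta_n)$. So neither does $\Inv^0(A)$, in our sense or in that of [CJL]. In case (a), $R=W$ for every corner of every $A_n$, and hence for every corner of $A$. There the groups $\Kt$ are just the groups $K_1$. The metric used in [CJL] takes only the values $0$ and $2$ on them. Hence $\Inv(A)$ does not depend on $(\theta_n)$ either.

The $n$-th copy of $D$ is a direct summand $z_nA$. These summands are exactly the minimal ideals of $A$, so an isomorphism permutes them. The group $K_1(A)=\mathbb Z$ is generated by $\pi u$, where we regard $u$ as an element of $\Ka(A_1)$. Any $w\in\Ka(A)$ that lifts a generator has the form $\pm u+\Th\hat a$, with $a\in A$ self-adjoint. Its component in $\Ka(z_nA)=R(D)$ is
\[
w_n=\pm\theta_n+\Th\widehat{z_na}.
\]
The functions $\widehat{z_na}$ converge uniformly to a constant. This is clear for $a\in A_m$, since $C$ has a unique trace, and it follows in general by approximation.

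In case (a), $R(D)=\R/\mathbb Z$. Let $\theta_n$ alternate between $0$ and $s\in[0,\frac12]$. For every choice of $w$, the set of cluster points of $(w_n)$ has diameter $s$.

In case (b), $R(D)=\R^2/\R1$. Let $(\theta_n)$ be constant, of norm $s\ge0$. For every choice of $w$, we have $\|w_n\|\to s$.

In both cases $s$ is an isomorphism invariant of $A$.
\end{proof}

\begin{thebibliography}{CETWW}
\bibitem[Ca]{Ca} L. Cantier, On the Nielsen--Thomsen sequence, arXiv:2412.11975.
\bibitem[CGSTW]{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, Classifying $*$-homomorphisms I: Unital simple nuclear C*-algebras, arXiv:2307.06480.
\bibitem[CETWW]{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White and W. Winter, Nuclear dimension of simple C*-algebras, Invent. Math. 224 (2021).
\bibitem[CJL]{CJL} B. Cui, C. Jiang and L. Li, On the inductive limit of direct sums of simple TAI algebras, arXiv:1905.12451.
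\bibitem[DG]{DG} M. Dadarlat and G. Gong, A classification result for approximately homogeneous C*-algebras of real rank zero, Geom. Funct. Anal. 7 (1997).
\bibitem[DL]{DL} M. Dadarlat and T. Loring, A universal multicoefficient theorem for the Kasparov groups, Duke Math. J. 84 (1996).
\bibitem[DP]{DP} M. Dadarlat and C. Pasnicu, Continuous fields of Kirchberg C*-algebras, J. Funct. Anal. 226 (2005).
\bibitem[EHS]{EHS} E. Effros, D. Handelman and C.-L. Shen, Dimension groups and their affine representations, Amer. J. Math. 102 (1980).
\bibitem[El]{El} G. Elliott, An invariant for simple C*-algebras, in Canadian Mathematical Society 1945--1995, Vol. 3, 1996.
\bibitem[EGL]{EGL} G. Elliott, G. Gong and L. Li, Approximate divisibility of simple inductive limit C*-algebras, Contemp. Math. 228 (1998).
\bibitem[EGLN]{EGLN} G. Elliott, G. Gong, H. Lin and Z. Niu, On the classification of simple amenable C*-algebras with finite decomposition rank, II, arXiv:1507.03437.
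\bibitem[Fa]{Fa} X. Fang, The classification of certain non-simple C*-algebras of tracial rank zero, J. Funct. Anal. 256 (2009).
\bibitem[GJL1]{GJL1} G. Gong, C. Jiang and L. Li, A classification of inductive limit C*-algebras with ideal property, arXiv:1607.07581.
\bibitem[GJL2]{GJL2} G. Gong, C. Jiang and L. Li, Hausdorffified algebraic $K_1$-groups and invariants for C*-algebras with the ideal property, arXiv:1905.12453.
\bibitem[GLN1]{GLN1} G. Gong, H. Lin and Z. Niu, A classification of finite simple amenable $\Z$-stable C*-algebras, I and II, arXiv:1812.11590 and arXiv:1909.13382.
\bibitem[GLN2]{GLN2} G. Gong, H. Lin and Z. Niu, Homomorphisms into simple $\Z$-stable C*-algebras, II, J. Noncommut. Geom. 17 (2023).
\bibitem[Jiang]{Jiang} C. Jiang, A classification of non-simple C*-algebras of tracial rank one: inductive limits of finite direct sums of simple TAI C*-algebras, J. Topol. Anal. 3 (2011).
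\bibitem[Lin]{Lin} H. Lin, Simple nuclear C*-algebras of tracial topological rank one, J. Funct. Anal. 251 (2007).
\bibitem[NT]{NT} K. Nielsen and K. Thomsen, Limits of circle algebras, Exposition. Math. 14 (1996).
\bibitem[Ro1]{Ro1} M. R\o rdam, Classification of nuclear, simple C*-algebras, Encyclopaedia Math. Sci. 126, Springer, 2002.
\bibitem[Ro2]{Ro2} M. R\o rdam, The stable and the real rank of $\Z$-absorbing C*-algebras, Internat. J. Math. 15 (2004).
\bibitem[Th1]{Th1} K. Thomsen, Traces, unitary characters and crossed products by $\mathbb Z$, Publ. Res. Inst. Math. Sci. 31 (1995).
\bibitem[Th2]{Th2} K. Thomsen, Inductive limits of interval algebras: the tracial state space, Amer. J. Math. 116 (1994).
\bibitem[TWW]{TWW} A. Tikuisis, S. White and W. Winter, Quasidiagonality of nuclear C*-algebras, Ann. of Math. 185 (2017).
\bibitem[TW1]{TW1} A. Toms and W. Winter, Strongly self-absorbing C*-algebras, Trans. Amer. Math. Soc. 359 (2007).
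\bibitem[TW2]{TW2} A. Toms and W. Winter, $\Z$-stable ASH algebras, Canad. J. Math. 60 (2008).
\bibitem[Wi]{Wi} W. Winter, Nuclear dimension and $\Z$-stability of pure C*-algebras, Invent. Math. 187 (2012).
\end{thebibliography}

\end{document}
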